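# Exact double Weyl points at any interaction strength in a shaken face-centered cubic optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field theory predicts that attractive fermions in a shaken face-centered cubic (FCC) lattice form a nodal superfluid with Weyl points of charge 2. We prove that these points are exact at every coupling strength when the attraction acts on one sublattice. A momentum-dependent phase rotation of the other sublattice reveals spin reflection positivity, although time reversal is broken. This gives the many-body Chern numbers in closed form, both at fixed particle number and in an arbitrarily weak pairing field. In such a field the spin Hall conductivity is independent of the interaction. The exact propagator is singular only at the nodes, with double-Weyl scaling that is uniform in the volume. Inter-valley pairing always dominates, and there is no fermion sign problem. Within weak-coupling mean-field theory, we also find a universal threshold for splitting the nodes.

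---

Weyl bands have been realized with ultracold atoms [1], whose interactions can be tuned from weak to strong. It is therefore important to know which topological features of paired Weyl fermions survive beyond mean-field theory.

Lang, Zhang, Law and Zhou [2] showed that a shaken FCC lattice has Weyl points. Treating attraction in the BCS approximation, they found quasiparticle nodes of charge 2. Li and Haldane [3] traced such nodes to the Berry flux through the Fermi surfaces. Studies of competing pairings [4,5] and recent work on Weyl superfluids [6,7] also use mean-field theory. Rigorous control of Weyl semimetals has been obtained at weak coupling [8]. Closest in method to the present work, Lapa [9] combined reflection positivity with decoupled modes to compute a $\mathbb Z_2$ parity invariant. His number-conserving models have a separable, infinite-range pairing interaction. We know of no determination of the Chern numbers or nodes of a Weyl superfluid for an on-site interaction of arbitrary strength.

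In this Letter, we give such a determination for the model of Ref. [2], in the case where that work finds double Weyl points. The key is that the interacting sublattice cannot detect the phase that breaks time reversal. Lieb's positivity argument [10] then applies, and the entire many-body Berry phase comes from an explicit unitary operator.

***Hamiltonian.*** We set $\hbar=d_0=1$, where $d_0$ is the distance between neighboring $A$ and $B$ sites. The Floquet Bloch Hamiltonian of Ref. [2] is

$$
K_{\mathbf k}=\begin{pmatrix}\epsilon_{A\mathbf k}&\Omega_{\mathbf k}\\ \Omega_{\mathbf k}^*&\epsilon_{B\mathbf k}\end{pmatrix},\qquad 
\Omega_{\mathbf k}=\Omega\,(i\sin k_x-\sin k_y)e^{-ik_x}. \tag{1}
$$

Here

$$
\epsilon_{A\mathbf k}=-\epsilon_{B\mathbf k}=4t\sum_{m<n}\cos k_m\cos k_n+2t'\sum_m\cos2k_m-\frac\delta2,
$$

with $m,n\in\{x,y,z\}$ and $t,\Omega\neq0$.

Take a periodic $L\times L\times L_z$ box with even $L,L_z\ge4$. The two spins $\sigma=\pm$ are given opposite boundary twists $\pm\boldsymbol\theta$. With $\boldsymbol\kappa=(\theta_x/L,\theta_y/L,\theta_z/L_z)$ and $c=(a,b)^{\mathsf T}$,

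$$
H=\sum_{\mathbf k\sigma}c^\dagger_{\mathbf k\sigma}(K_{\mathbf k+\sigma\boldsymbol\kappa}-\mu)c_{\mathbf k\sigma}
-U\sum_{i\in A}n_{i\uparrow}n_{i\downarrow}
-h\sum_{i\in A}(a^\dagger_{i\uparrow}a^\dagger_{i\downarrow}+\mathrm{h.c.}). \tag{2}
$$

Thus $U_A=U$ and $U_B=0$. The opposite case follows by exchanging the sublattices. We treat two ensembles:

- **(I)** $h=0$, any $U>0$, and $M$ atoms of each spin.
- **(II)** Any $h>0$, any $U\geq0$, and any $\mu$. The field $h$ selects the phase of the pairs and may be arbitrarily weak.

The coupling $\Omega_{\mathbf k}$ vanishes on two inequivalent lines, $(0,0,k_z)$ and $(0,\pi,k_z)$ with $0\le k_z<2\pi$. Its phase winds around them $w=+1$ and $w=-1$ times, respectively. We call these lines *strings*, since they are the Dirac strings of the Bloch bands.

The shifted momenta $\mathbf p=\mathbf k+\boldsymbol\kappa$ meet the strings only on the axis $\theta_x=\theta_y=0$ of the twist torus. There, $2L_z$ momenta $\mathbf p_j$ lie on strings, with windings $w_j$. The modes $b_{\mathbf k_j\uparrow}$ and $b_{-\mathbf k_j\downarrow}$ are then exactly free, with energy $\xi_j=\epsilon_{B\mathbf p_j}-\mu$.

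***Hidden time reversal.*** Because $\epsilon_A$, $\epsilon_B$ and $|\Omega_{\mathbf p}|$ are even in $\mathbf p$,

$$
K_{-\mathbf p}^{\mathsf T}=u_{\mathbf p}^\dagger K_{\mathbf p}u_{\mathbf p},\qquad 
u_{\mathbf p}=\begin{pmatrix}1&0\\0&e^{i\chi_{\mathbf p}}\end{pmatrix},\qquad 
e^{i\chi_{\mathbf p}}=\frac{\Omega^*_{-\mathbf p}}{\Omega_{\mathbf p}}=\frac{\sin p_x-i\sin p_y}{\sin p_x+i\sin p_y}. \tag{3}
$$

On a string, any value of $\chi$ will do. Around a string, $\chi$ advances by $-4\pi w$.

Write a state as

$$
|\Psi\rangle=\sum_{\alpha\alpha'}(-1)^{|\alpha|(|\alpha|-1)/2}\,W_{\alpha\alpha'}\,C_\alpha^\dagger D_{\alpha'}^\dagger|0\rangle .
$$

Here $C_\alpha^\dagger$ is an ordered product of $|\alpha|$ operators $c^\dagger_{\mathbf k\uparrow}$, and $D_\alpha^\dagger$ is the same product of the operators $c^\dagger_{-\mathbf k\downarrow}$. The matrix $W$ acts on the Fock space of a single spin. On that space define

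$$
\hat K=\sum_{\mathbf k}c_{\mathbf k}^\dagger(K_{\mathbf p}-\mu)c_{\mathbf k},\qquad 
R=\exp\Big(i\sum_{\mathbf k}\chi_{\mathbf p}\,b_{\mathbf k}^\dagger b_{\mathbf k}\Big).
$$

By Eq. (3), the kinetic energy maps $W$ to $\hat KW+WR^\dagger\hat KR$. The operators $n_{i\uparrow}n_{i\downarrow}$ and $a_{i\uparrow}^\dagger a_{i\downarrow}^\dagger$ map it to $n_iWn_i$ and $a_i^\dagger Wa_i$. Since $R$ commutes with every $a_i$, the substitution $W=XR$ turns $H$ into

$$
\mathcal LX=\hat KX+X\hat K-\sum_\nu J_\nu XJ_\nu^\dagger,\qquad 
J_\nu\in\{\sqrt U n_i,\ \sqrt h\,a_i,\ \sqrt h\,a_i^\dagger\}. \tag{4}
$$

This is the reflection-positive form of Ref. [10], and it holds for every twist. It has the following consequences (Supplemental Material, Sec. I).

1. Off the axis, the ground state is unique in both ensembles, and its matrix $X$ can be chosen positive definite.
2. On the axis, the ground state of (II) is unique unless some $\xi_j=0$. The occupied string modes form the set $S=\{j:\xi_j<0\}$.
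3. On the axis, the ground state of (I) is unique exactly when a single set $S$ minimizes $E_c(M-|S|)+2\sum_{j\in S}\xi_j$. Here $E_c(m)$ is the ground energy with $m$ atoms per spin and the string modes removed. The modes in $S$ are doubly occupied, and the other string modes are empty.

In particular, suppose that $M$ minimizes the energy at the given $\mu$ and that no $\xi_j$ vanishes. Then $S=\{j:\xi_j<0\}$ in ensemble (I) as well.

***Many-body Weyl points.*** Off the axis, choose $X>0$ with $\mathrm{Tr}X^2=1$. Then $W=XR$ depends smoothly on $\boldsymbol\theta$. A $2\pi$ shift of a twist is a large gauge transformation $W\to gWg^\dagger$, which preserves the positivity of $X$. Our choice is therefore single valued on the twist torus with the axis removed.

Since $X$ is Hermitian, $\mathrm{Tr}\,X\,dX=0$. The exact Berry connection is thus

$$
\mathcal A=-i\,\mathrm{Tr}\,W^\dagger dW=\sum_{\mathbf k}\langle b^\dagger_{\mathbf k\uparrow}b_{\mathbf k\uparrow}\rangle\,d\chi_{\mathbf p}. \tag{5}
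$$

The occupations in Eq. (5) are not known in general, but only their values on the strings are needed.

Fix a $\theta_z$ at which the ground state on the axis is unique. The Berry curvature is then smooth on the whole $(\theta_x,\theta_y)$ torus, and its integral defines the many-body Chern number $C$ [11]. By Stokes' theorem, $2\pi C=-\lim\oint\mathcal A$, where the contour is a circle shrinking onto the axis.

Momenta away from the strings contribute nothing in this limit, because their $\chi_{\mathbf p}$ is smooth. For a string mode, $\oint d\chi=-4\pi w_j$, and the occupation tends to 0 or 1 by continuity of the ground state. Hence

$$
\boxed{\,C(\theta_z)=2\sum_{j\in S}w_j\,} \tag{6}
$$

in both ensembles, for every interaction strength and every system size. This extends Kohmoto's counting of the vortices of Bloch functions [12] to a strongly correlated state.

The ground state can be degenerate only on the axis. When one string mode enters or leaves $S$ as $\theta_z$ varies, $C$ jumps by $\pm2$. The degeneracy at that point is a monopole of charge $\pm2$ in the exact many-body spectrum. No rotation symmetry was used, so anisotropic tunnelings that preserve inversion do not split it.

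In ensemble (II), the $\mathbf p_j$ sweep each string once as $\theta_z$ runs through a period. The monopoles therefore correspond to the momenta $\mathbf k^*$ with $\Omega_{\mathbf k^*}=0$ and $\epsilon_{B\mathbf k^*}=\mu$. On the first string, this condition reads

$$
4t(1+2\cos k_z^*)+2t'(2+\cos2k_z^*)=\delta/2-\mu .
$$

We exclude the fine-tuned case in which $\epsilon_B=\mu$ along a whole string.

The twist-averaged spin Hall conductance is $\hbar C/8\pi$ [11,13]. Averaging also over $\theta_z$ and dividing by $L_z$, we obtain

$$
\sigma^s_{xy}=\frac{\hbar}{8\pi^2}\,(l_+-l_-), \tag{7}
$$

where $l_\pm$ is the length of the part of the string with $w=\pm1$ on which $\epsilon_B<\mu$. At fixed $\mu$, Eq. (7) is independent of $U$, $h$ and the size. It therefore also holds when the volume is sent to infinity and then $h\to0^+$.

***3D nodal superfluid.*** A level crossing in a finite box does not by itself control the thermodynamic limit. Our second result does. Let $G(\mathbf k,i\omega)$ be the exact $4\times4$ Matsubara propagator of $(a_{\mathbf k\uparrow},b_{\mathbf k\uparrow},a^\dagger_{-\mathbf k\downarrow},b^\dagger_{-\mathbf k\downarrow})$ in ensemble (II). Define

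$$
\Lambda=|\mu|+U+h+\max_{\mathbf k}\|K_{\mathbf k}\|,\qquad 
d=|i\omega-\epsilon_{B\mathbf p}+\mu|+|\Omega_{\mathbf p}|^2/\Lambda .
$$

For every Matsubara frequency with $|\omega|\le\Lambda$,

$$
\boxed{\ \frac{h}{4\Lambda}\,\frac1d\ \le\ \|G(\mathbf k,i\omega)\|\ \le\ c_0\,\frac{\Lambda}{h}\,\frac1d\ } \tag{8}
$$

where $c_0$ is a pure number (Supplemental Material, Sec. II). The bounds are uniform in volume, temperature and twist.

As $\omega\to0$, the propagator stays bounded at every momentum except the points $\mathbf k^*$. Thus no value of $U$ produces a Fermi surface, a nodal line or an additional node in $G$.

Near a node with nonzero $\partial_{k_z}\epsilon_B$, put $\mathbf q=\mathbf p-\mathbf k^*$. Then $\|G\|^{-1}$ lies between two constant multiples of

$$
|\omega|+|q_z|+q_x^2+q_y^2 .
$$

This is the double-Weyl scaling found in mean-field theory [2]. It acquires neither anomalous exponents nor logarithms.

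***Inter-valley pairing.*** Ref. [2] favored inter-valley over intra-valley pairing on the basis of mean-field theory and a phase-space argument. Equation (4) gives an exact inequality, by the positivity reasoning familiar from real hopping [14].

Recall that a map is completely positive if it has the form $X\to\sum_mA_mXA_m^\dagger$. Its trace, $\sum_m|\mathrm{Tr}A_m|^2$, is nonnegative. The pair operators $\mathcal P_i=a_{i\downarrow}a_{i\uparrow}$ and $\mathcal P_i^\dagger$ are such maps. So is $e^{-\tau\mathcal L}$, by the Trotter formula, and so are all their products. Hence $\langle\mathcal P_i^\dagger(\tau)\mathcal P_j(0)\rangle\ge0$, and

$$
\Big|\sum_{ij}e^{i\mathbf Q\cdot(\mathbf r_i-\mathbf r_j)}\langle\mathcal P_i^\dagger(\tau)\mathcal P_j(0)\rangle\Big|\le\sum_{ij}\langle\mathcal P_i^\dagger(\tau)\mathcal P_j(0)\rangle . \tag{9}
$$

This holds in both ensembles, at every coupling, filling and temperature. The on-site pair susceptibility at the intra-valley momentum, or at any other $\mathbf Q$, cannot diverge before the one at $\mathbf Q=0$. Any such finite-momentum order implies uniform order at least as large.

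The same argument makes every auxiliary-field weight in the density channel nonnegative. The model therefore has no sign problem, although its interaction is on-site and its Chern number is nonzero. This is consistent with the obstruction of Golan, Smith and Ringel [15], which assumes an on-site positivity principle. The rotation $u_{\mathbf p}$ is nonlocal in space and requires translation-invariant hopping.

***Splitting of the nodes.*** With $U_B>0$, Eq. (4) no longer holds. For this case we give only a mean-field result, for uniform pairing on small Fermi pockets at weak coupling.

Let $r=\Delta_A^0/\Delta_B^0$ be the ratio of the gaps that $U_A$ and $U_B$ would produce separately. Each double node splits into two nodes of charge 1 if and only if $|\ln r|<1$ (Supplemental Material, Sec. III). Their polar angle on the rescaled spherical Fermi surface, measured from the pole of pure $A$ character, obeys

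$$
\cos\vartheta=-\ln r . \tag{10}
$$

A small second interaction therefore does not split the node. In this regime the exactly treated line $U_B=0$ lies inside an extended phase.

We have shown that the charge, position and scaling of the double Weyl points are exact properties of a short-range Hubbard model at any coupling. We have not proved spontaneous superfluid order at $h=0$. The constants in Eq. (8) deteriorate as $h\to0$, although Eqs. (6), (7) and (9) do not. Fermi arcs also lie outside the argument, since a surface spoils Eq. (3). The absence of a sign problem makes the question of bulk order accessible to unbiased simulation.

---

# Supplemental Material

Here we prove the uniqueness statements and the bounds on the propagator, and derive the threshold for the splitting.

## I. Uniqueness of the ground state

The positivity step follows Lieb [10]. Models with a noninteracting orbital and real hopping were treated in Ref. [16].

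The map $\mathcal L$ commutes with $X\to X^\dagger$, so its ground space is spanned by Hermitian matrices. Write such a matrix as $X=X_+-X_-$, with $X_\pm\ge0$ and $X_+X_-=0$. The set $\{J_\nu\}$ is closed under adjoints, so

$$
\mathrm{Tr}(X\,\mathcal LX)-\mathrm{Tr}(|X|\,\mathcal L|X|)=4\sum_\nu\mathrm{Tr}(X_+J_\nu X_-J_\nu^\dagger)\ge0 .
$$

Hence $|X|$ is a ground state, and each of $X_\pm$ is a ground state or zero.

Let $X\ge0$ be a ground state of energy $E$, and let $Xv=0$. The equation $\langle v|(\mathcal LX-EX)|v\rangle=0$ gives $XJ_\nu^\dagger v=0$ for all $\nu$. Then $(\mathcal LX-EX)v=0$ gives $X\hat Kv=0$. The kernel of $X$ is thus invariant under $\hat K$ and all $J_\nu$.

If these operators act irreducibly, every Hermitian ground state is positive or negative definite. Two definite matrices cannot be orthogonal, so the ground state is unique. We now prove irreducibility, with the string modes removed whenever they are present.

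In ensemble (II), the algebra contains all $a_{\mathbf k}$ and $a_{\mathbf k}^\dagger$. It also contains

$$
[a_{\mathbf k},\hat K]=(\epsilon_{A\mathbf p}-\mu)a_{\mathbf k}+\Omega_{\mathbf p}b_{\mathbf k}
$$

and its adjoint. It therefore contains all remaining fermion operators, which act irreducibly on their Fock space.

In ensemble (I), let $\mathcal V$ be the one-particle space and $P_i=|a_i\rangle\langle a_i|$. An orthogonal projector that commutes with $K$ and all $P_i$ has each $|a_i\rangle$ as an eigenvector. Since $t\ne0$, the eigenvalue is the same on all $A$ sites. Since $\Omega_{\mathbf p}\neq0$, it is the same on all of $\mathcal V$. So $K$ and the $P_i$ act irreducibly on $\mathcal V$.

Let $\mathfrak g$ be the complex Lie algebra that they generate. For $Z\in\mathfrak g$,

$$
(1-P_0)ZP_0=\tfrac12\big([P_0,[P_0,Z]]-[P_0,Z]\big)\in\mathfrak g .
$$

Consider the subspace $\mathcal W=\{v:|v\rangle\langle a_0|\in\mathfrak g\}$, which contains $a_0$. For $v\in\mathcal W$ and $Y\in\mathfrak g$, apply the last formula to $Z=[Y,|v\rangle\langle a_0|]$. This gives

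$$
(1-P_0)\big(Yv-\langle a_0|Y|a_0\rangle v\big)\in\mathcal W,
$$

and hence $Yv\in\mathcal W$. Irreducibility implies $\mathcal W=\mathcal V$. Taking adjoints and commutators then gives $\mathfrak g=\mathfrak{gl}(\mathcal V)$. This algebra acts irreducibly on the space of any fixed number of fermions, which proves statement 1.

On the axis, $H=H_c+\sum_j\xi_j(n_{j\uparrow}+n_{j\downarrow})$, and the preceding argument applies to $H_c$. Statement 2 follows immediately.

For statement 3, divide $X$ into blocks $(S,S')$ according to the occupied string modes of the two spins. The map $\mathcal L$ preserves each block, and the ground space is spanned by positive semidefinite matrices. If such a matrix has a nonzero block $(S,S')$, its blocks $(S,S)$ and $(S',S')$ are nonzero too, and both are ground states. Each diagonal block has a unique lowest state, with energy $E_c(M-|S|)+2\sum_{j\in S}\xi_j$. This proves statement 3.

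## II. Bounds on the propagator

We bound the propagator by averaging over a positive measure, in the spirit of Vafa and Witten [17]. The difficulty is that $h$ acts only on $A$, so the $B$ components need a separate estimate. Below, $\lesssim$ means an inequality up to a pure number.

### Auxiliary fields

Write $H=H_0-\frac U2\sum_im_i^2$, where $m_i=n_{i\uparrow}+n_{i\downarrow}-1$ and $H_0$ is quadratic. Divide $[0,\beta]$ into slices of length $\varepsilon$. On each slice let the $\phi_i$ be independent centered Gaussians of variance $U/\varepsilon$.

The average of $e^{-\varepsilon(H_0+\sum_i\phi_im_i)}$ is $1-\varepsilon H+O(\varepsilon^2)$. We therefore recover the model as $\varepsilon\to0$ at fixed size and $\beta$. All estimates below are for sufficiently small $\varepsilon$.

Each slice propagator is completely positive, so the trace of their product is a nonnegative weight. Let $\mathbb E$ denote the normalized average with this weight.

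Apply $u_{\mathbf p}$ to the hole components, which leaves $\|G\|$ unchanged. By Wick's theorem, $-G$ is then the limit of the $(\mathbf k,\omega)$ block of $\mathbb E\mathcal M^{-1}$, where

$$
\mathcal M=\begin{pmatrix}D&-hP\\-hP&-D^\dagger\end{pmatrix},\qquad 
D=\partial_\tau+K-\mu-\tfrac U2P+\phi .
$$

Here $P$ projects onto $A$, and the time direction is antiperiodic.

Let $e$ be the normalized plane wave with labels $(\mathbf k,\omega)$, and let $f\in\mathbb C^4$ be a unit vector. Solve $\mathcal M\psi=fe$, with $\psi=(\psi_1,\psi_2)$. Let $\bar\psi\in\mathbb C^4$ be the $(\mathbf k,\omega)$ component of $\mathbb E\psi$, and put

$$
\Gamma=|\bar\psi|,\qquad \mathcal N^2=\mathbb E\|P\psi\|^2,\qquad z=|i\omega-\epsilon_{B\mathbf p}+\mu| .
$$

Then $\Gamma\to|Gf|$ as $\varepsilon\to0$. We need three estimates.

### The $A$ components

Pair the first row of $\mathcal M\psi=fe$ with $\psi_2$ and the second with $\psi_1$. The terms containing $D$ cancel in the real part of the sum, leaving

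$$
h\|P\psi\|^2=-\mathrm{Re}\big(\langle\psi_2,f_1e\rangle+\langle\psi_1,f_2e\rangle\big).
$$

For $f=0$ this forces $P\psi=0$, and the $B$ rows then force $\psi=0$. Hence $\mathcal M$ is invertible. For $|f|=1$, averaging gives

$$
|\bar\psi_A|\le\mathcal N\le\sqrt{\Gamma/h}. \tag{S1}
$$

### The $B$ rows

These rows do not contain $\phi$. Their Fourier components give

$$
\big|\,z|\bar\psi_B|-|f_B|\,\big|\le|\Omega_{\mathbf p}|\,\mathcal N. \tag{S2}
$$

### The $A$ rows

We claim that

$$
|\Omega_{\mathbf p}|\,|\bar\psi_B|\lesssim1+\Lambda\mathcal N. \tag{S3}
$$

Since $\phi$ diverges as $\varepsilon\to0$, we test the equation against a function adapted to $\phi$.

Because $\pi/\beta\le|\omega|\le\Lambda$, we can divide $[0,\beta]$ into equal windows of length $\ell\in[1/(2\Lambda),1/\Lambda]$. For any real function $|g(\tau)|\le1$ supported in one window,

$$
\limsup_{\varepsilon\to0}\ \mathbb E\,e^{2\int g\phi_i\,d\tau}\le e^{4U\ell}\le e^4. \tag{S4}
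$$

Indeed, completing the Gaussian square gives a factor of at most $e^{2U\ell}$ and adds $2Ug(\tau)m_i$ to $H$. Since $\|m_i\|=1$, Hölder's inequality for traces bounds the resulting change of the partition function by another factor $e^{2U\ell}$.

On a window starting at $\tau_0$, let $[\,\cdot\,]$ denote the time average. For each $A$ site define

$$
\zeta=2\sin^2\frac{\pi(\tau-\tau_0)}{\ell},\qquad 
\Phi_i=\int_{\tau_0}^\tau\phi_i\,d\tau',\qquad 
\tilde e_i=[e_i]\,\frac{\zeta e^{\Phi_i}}{[\zeta e^{\Phi_i}]} .
$$

Since $[\zeta]=1$, Jensen's inequality gives $[\zeta e^{\Phi_i}]\ge e^{[\zeta\Phi_i]}$. The difference $\Phi_i(\tau)-[\zeta\Phi_i]$ has the form $\int g\phi_i$ with $|g|\le1$. Moreover, $\partial_\tau-\phi_i$ acts on $\tilde e_i$ simply by replacing $\zeta$ in the numerator with $\partial_\tau\zeta$. Equation (S4) therefore yields

$$
\mathbb E\|\tilde e\|^2\lesssim1,\qquad \mathbb E\|(\partial_\tau-\phi)\tilde e\|^2\lesssim\Lambda^2 .
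$$

The functions $\tilde e$ and $e$ have the same average on each window. Hence $\tilde e-e=\partial_\tau\gamma$, where $\gamma$ vanishes at the window ends and $\mathbb E\|\gamma\|^2\lesssim\Lambda^{-2}$.

Pair $\tilde e$ with the $A$ row for $\psi_1$, and move $\partial_\tau+\phi$ onto $\tilde e$ by parts. By Cauchy–Schwarz, every averaged term except the hybridization is $\lesssim1+\Lambda\mathcal N$. With $V=K_{AB}$, the hybridization term is

$$
\mathbb E\langle\tilde e,V\psi_{1B}\rangle=\Omega_{\mathbf p}\bar\psi_{1B}-\mathbb E\langle\gamma,V\partial_\tau\psi_{1B}\rangle .
$$

The operator $\partial_\tau$ is anti-Hermitian and commutes with $\epsilon_B$. The $B$ row therefore gives

$$
\|\partial_\tau\psi_{1B}\|\le\|(\partial_\tau+\epsilon_B-\mu)\psi_{1B}\|\le1+\Lambda\|\psi_{1A}\| .
$$

Since $\|V\|\le\Lambda$, the term containing $\gamma$ is also $\lesssim1+\Lambda\mathcal N$. The same argument with $\phi\to-\phi$ treats $\psi_2$. This proves Eq. (S3).

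### Combining the estimates

We use $\Gamma\le\mathcal N+|\bar\psi_B|$, and the fact that $\Gamma\le\alpha\sqrt\Gamma+\alpha'$ implies $\Gamma\le\alpha^2+2\alpha'$. Note also that $z\le2\Lambda$ and $h,|\Omega_{\mathbf p}|\le\Lambda$.

If $z\ge|\Omega_{\mathbf p}|^2/\Lambda$, Eqs. (S1) and (S2) give

$$
\Gamma\le\frac{(1+|\Omega_{\mathbf p}|/z)^2}{h}+\frac2z\lesssim\frac{\Lambda}{hz}.
$$

Otherwise, Eqs. (S1) and (S3) give $\Gamma\lesssim\Lambda^2/(h|\Omega_{\mathbf p}|^2)$. In both cases $\Gamma\lesssim\Lambda/(hd)$, which is the upper bound in Eq. (8).

For the lower bound, choose $f_A=0$. Equations (S1) and (S2) give $1\le z\Gamma+|\Omega_{\mathbf p}|\sqrt{\Gamma/h}$. One of the two terms is at least $1/2$, so $\Gamma\ge h/(4\Lambda d)$. This completes the proof.

## III. Weak-coupling threshold for the splitting

This section uses zero-temperature BCS theory with linearized Weyl cones. The weight of $A$ on a Fermi pocket is $s=(1+\cos\vartheta)/2$. It is uniformly distributed on $[0,1]$ with respect to the density of states $\rho_F$. The projected gap, a combination of the monopole harmonics of Ref. [3], is

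$$
\Delta_As+\Delta_B(1-s)e^{-i\chi}.
$$

Put $a=|\Delta_A|^2$ and $b=|\Delta_B|^2$. The gap vanishes at $s_0=\sqrt b/(\sqrt a+\sqrt b)$. Since $\chi$ winds twice around the pocket, there are two simple zeros when $a,b>0$ and one double zero otherwise.

The nonanalytic part of the BCS energy is $\frac{\rho_F}2\langle|\Delta|^2\ln|\Delta|^2\rangle$. Averaging over the azimuth gives

$$
\frac E{\rho_F}=c_Aa+c_Bb+\frac I2,\qquad I=\int_0^1F\big(as^2,\,b(1-s)^2\big)\,ds,
$$

$$
F(\alpha,\alpha')=(\alpha+\alpha')\ln\max(\alpha,\alpha')+2\min(\alpha,\alpha').
$$

The constants $c_{A,B}$ contain $1/U_{A,B}$ and the contributions from high energies. The fourfold rotation symmetry forbids a term $\Delta_A^*\Delta_B$. Comparing the gap equations of the two pure states gives $c_B-c_A=\frac13\ln r$.

For $\alpha>\alpha'$, we have $\partial_\alpha F=\ln\alpha+1+\alpha'/\alpha$ and $\partial_{\alpha'}F=\ln\alpha+2$. The other region follows by symmetry. In $\partial_aI-\partial_bI$, the logarithms contribute

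$$
\int_0^1(2s-1)\ln\max\big(as^2,b(1-s)^2\big)\,ds=(1-s_0)^2-s_0^2=1-2s_0,
$$

after integration by parts. The remaining polynomial terms contribute $-(1-2s_0)/3$. Therefore

$$
\partial_bE-\partial_aE=\frac{\rho_F}3\,(\ln r-1+2s_0).
$$

The energy has a minimum, and the logarithm excludes $a=b=0$. There are three remaining cases:

- A minimum with $b=0$ has $s_0=0$ and requires $\ln r\ge1$.
- A minimum with $a=0$ has $s_0=1$ and requires $\ln r\le-1$.
- A minimum with $a,b>0$ requires $2s_0-1=-\ln r$, and hence $|\ln r|<1$.

These ranges of $r$ are disjoint, so they identify the global minimum. The third case gives Eq. (10).
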